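\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\dK}{d_{\mathrm K}}

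\title[A Short Proof of Moderate Deviations for Deformed GUE]{A Short Proof of the Moderate Deviations for the Largest Eigenvalue of a Randomly Deformed Gaussian Unitary Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Wang and Yang (arXiv:2608.26745) on the right and left moderate deviations of the largest eigenvalue of a Gaussian unitary matrix plus a random diagonal. We show that the law of the rescaled eigenvalue is within Kolmogorov distance $N^{-c}$ of the convolution of the Tracy--Widom law with a Gaussian law. The analytic part of the argument is one inequality, valid on the whole contour of integration. All six regimes of the phase diagram then follow from one elementary tail bound for a sum of two independent variables. The exponential moment assumed by Wang and Yang is not needed.
\end{abstract}

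\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:introduction}

When a diagonal matrix of full rank is added to a matrix from the Gaussian unitary ensemble (GUE), the edge of the spectrum moves. Under regularity conditions, the largest eigenvalue still has Tracy--Widom fluctuations about the new edge \cite{Shcherbina,CP,LS,Rahman}. Its large deviations are also known for deterministic diagonals \cite{McKenna}. If the diagonal is random, then so is the edge, and the two kinds of fluctuation compete.

We consider the model of Johansson \cite{J07}, in which they have comparable size:
\begin{equation}\label{eq:model}
 M_N=\diag(\xi_1,\ldots,\xi_N)+\sqrt{2S_N}\,V_N,
 \qquad S_N=\frac{\alpha_N^2}{N^{2/3}}.
\end{equation}
Here $V_N$ is an $N\times N$ Hermitian matrix with density proportional to $e^{-\Tr V_N^2}$, the $\xi_j$ are i.i.d.\ with mean zero and variance $\sigma^2$, and $\alpha_N>0$. Let $\lambda_N$ be the largest eigenvalue of $M_N$. For constant $\alpha_N=\alpha$ and $\E|\xi_1|^7<\infty$, Johansson showed that $\lambda_N$, centered and multiplied by $\sqrt N/\alpha$, converges in law to $X+(\sigma/\alpha)G$. Here and below $G$ is standard normal, and $X$ is independent of $G$ with the Tracy--Widom distribution function
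\[
 F_2(t)=\det(I-K_{\Ai})_{L^2(t,\infty)},
 \qquad
 K_{\Ai}(x,y)=\int_0^\infty\Ai(x+\ell)\Ai(y+\ell)\dd\ell.
\]
The tails of $X$ satisfy \cite{TW,BBD,DIK}
\begin{equation}\label{eq:TW}
 \log\bigl(1-F_2(u)\bigr)\sim-\frac43u^{3/2},
 \qquad
 \log F_2(-u)\sim-\frac1{12}u^3,
 \qquad u\to\infty.
\end{equation}

Wang and Yang \cite[Theorem~2.4]{WY} found the logarithmic asymptotics of both tails of $\lambda_N$ on scales $a_N\to\infty$ with $a_N^3=o(\log N)$, allowing $\alpha_N$ to vary. Each tail has a Tracy--Widom regime, a Gaussian regime and a crossover. Theirs is the only earlier proof that we know of. It combines a moderate deviation principle for the edge, a steepest-descent analysis in three ranges of the contour parameter, and a conditional convolution argument in six cases.

Our aim is to prove the same theorem more simply. The simplification comes from three observations.

First, every probability in the theorem has size $N^{-o(1)}$, so a polynomial rate in Johansson's limit theorem is enough (Theorem~\ref{thm:rate}). The random diagonal can then be handled by the Berry--Esseen theorem and one variance bound. No superexponential estimate, good event for empirical moments, high-order resolvent expansion or large deviation theorem is required.

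Second, we factor the correlation kernel before moving the contours, and then integrate along rays that start at the saddle point itself. On these rays one inequality compares the integrand with the Airy integrand all the way to infinity (Lemma~\ref{lem:global}). The difference vanishes to second order at the saddle, and this supplies the spatial decay for which the contours are shifted in \cite{WY}. Thus the contours are neither shifted nor cut into ranges.

Third, the tails of an independent sum obey a two-sided bound that is uniform in the variance of its Gaussian part (Lemma~\ref{lem:sum}). This treats the six regimes together.

Several ingredients are taken from earlier work. The centering, the splitting of $\lambda_N$ into a conditional fluctuation and an edge displacement, and the decay of the integrand along diagonal rays come from \cite{J07,WY}. Factoring the kernel on its original contours is the method of Baik, Ben Arous and P\'ech\'e \cite{BBP} and of P\'ech\'e \cite{Peche}. Hilbert--Schmidt factors were used to obtain rates of convergence by El Karoui \cite{EK} and by Johnstone and Ma \cite{JM}, and they also appear in \cite{WY}. The passage from a uniform error bound to moderate deviations is classical for sums of independent variables; see Petrov \cite{Petrov}. In \cite[Section~7]{WY} it is applied to the conditional law of $\lambda_N$, whereas we apply it once, to the unconditional law.

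Besides \eqref{eq:TW} and basic properties of the Airy function, we quote only the finite-$N$ kernel formula, standard facts on trace-class operators, and the Berry--Esseen theorem. Each is stated where it is used. No result of \cite{WY} and no limit theorem for random matrices is assumed.

Section~\ref{sec:main} contains the statements. Sections~\ref{sec:truncation} and~\ref{sec:shift} deal with the diagonal, and Sections~\ref{sec:kernel} and~\ref{sec:airy} with the conditional law of $\lambda_N$. The theorems are proved in Section~\ref{sec:phase}, and Section~\ref{sec:remarks} comments on the hypotheses.

\section{Main results}\label{sec:main}

We write $c,C$ for positive constants, not necessarily the same at each occurrence. Estimates are asserted for all large $N$. Neither the constants nor the threshold for $N$ depend on the values taken by $\xi_1,\ldots,\xi_N$. The Kolmogorov distance is
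\[
 \dK(U,U')=\sup_{t\in\R}|\Prob(U\le t)-\Prob(U'\le t)|.
\]
It is unchanged when both variables are multiplied by the same positive number, and it does not increase when an independent variable is added to both.

\subsection{Assumptions and centering}

\begin{assumption}\label{ass:xi}
The sequence $(\xi_j)$ is i.i.d.\ and independent of $V_N$, with $\E\xi_1=0$, $\Var\xi_1=\sigma^2>0$, and $\E|\xi_1|^m<\infty$ for some $m>6$.
\end{assumption}

\begin{assumption}\label{ass:alpha}
The coupling satisfies $\log\alpha_N=o(\log N)$.
\end{assumption}

\begin{assumption}\label{ass:scale}
We have $a_N\to\infty$, $a_N^3=o(\log N)$ and $\alpha_Na_N\to\infty$.
\end{assumption}

Fix any $\gamma\in(1/m,1/6)$, and put
\[
 \tau_N=N^\gamma,\qquad A_N=\alpha_NN^{1/6},\qquad \eps_N=\tau_N/A_N.
\]
Thus $S_N=A_N^2/N$ and $N^{-1/6}\le\eps_N\le N^{-c}$. Let $\mu_N$ be the law of $\xi_1$ conditioned on $|\xi_1|\le\tau_N$. By Lemma~\ref{lem:saddle} below, exactly one $w_N>2\tau_N$ solves
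\begin{equation}\label{eq:saddle}
 \int\frac{\dd\mu_N(t)}{(w_N-t)^2}=\frac1{A_N^2}.
\end{equation}
The centering and the rescaled eigenvalue are
\[
 R_N=w_N+A_N^2\int\frac{\dd\mu_N(t)}{w_N-t},
 \qquad
 Z_N=\frac{\sqrt N}{\alpha_N}(\lambda_N-R_N).
\]

\subsection{Phase diagram and main theorem}

The sign $+$ refers to the right tail and the sign $-$ to the left tail. For $x>0$, let
\[
 P_N^+(x)=\Prob(Z_N>a_Nx),\qquad P_N^-(x)=\Prob(Z_N\le-a_Nx).
\]
Set $(p_+,\kappa_+)=(\frac32,\frac43)$ and $(p_-,\kappa_-)=(3,\frac1{12})$. The rate functions and transition parameters are
\[
 J_\pm^{(\theta)}(x)=\min_{0\le u\le x}
 \Big\{\kappa_\pm u^{p_\pm}+\frac{\theta(x-u)^2}{2\sigma^2}\Big\},
 \qquad
 \theta_N^+=\alpha_N^2a_N^{1/2},
 \qquad
 \theta_N^-=\frac{\alpha_N^2}{a_N}.
\]
For both signs, $a_N^{p_\pm}\theta_N^\pm=\alpha_N^2a_N^2$.

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{ass:xi}--\ref{ass:scale}, for either sign and every fixed $x>0$,
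\begin{equation}\label{eq:unified}
 \log P_N^\pm(x)\sim-a_N^{p_\pm}J_\pm^{(\theta_N^\pm)}(x).
\end{equation}
In particular:
\begin{enumerate}[label=\textup{(\roman*)},itemsep=3pt]
\item if $\theta_N^\pm\to\infty$, then $a_N^{-p_\pm}\log P_N^\pm(x)\to-\kappa_\pm x^{p_\pm}$;
\item if $\theta_N^\pm\to\theta\in(0,\infty)$, then $a_N^{-p_\pm}\log P_N^\pm(x)\to-J_\pm^{(\theta)}(x)$;
\item if $\theta_N^\pm\to0$, then $(\alpha_Na_N)^{-2}\log P_N^\pm(x)\to-x^2/(2\sigma^2)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Wang and Yang assume that $|\xi_1|$ has an exponential moment, and they take $\gamma=1/24$. This is covered by the choice $m=25$, and $Z_N$ is then exactly their variable. Statements (i)--(iii) are their (R1)--(R3) for the sign $+$ and their (L1)--(L3) for the sign $-$.
\end{remark}

We deduce Theorem~\ref{thm:main} from the following estimate.

\begin{theorem}\label{thm:rate}
Under Assumptions~\ref{ass:xi} and~\ref{ass:alpha}, there is $c>0$ such that, for all large $N$,
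\[
 \dK\Big(Z_N,\ X+\frac{\sigma}{\alpha_N}G\Big)\le N^{-c}.
\]
\end{theorem}

\section{Truncation and the deterministic edge}\label{sec:truncation}

We first locate the solution of \eqref{eq:saddle}.

\begin{lemma}\label{lem:saddle}
If $A_N>3\tau_N$, then \eqref{eq:saddle} has exactly one solution $w_N>2\tau_N$, and $|w_N-A_N|\le\tau_N$.
\end{lemma}

\begin{proof}
The function $w\mapsto\int(w-t)^{-2}\dd\mu_N(t)$ is continuous and strictly decreasing on $(\tau_N,\infty)$. It is at least $A_N^{-2}$ at $A_N-\tau_N$ and at most $A_N^{-2}$ at $A_N+\tau_N$.
\end{proof}

Conditioning on $\Omega_N=\{\max_{j\le N}|\xi_j|\le\tau_N\}$ changes the probability of any event by at most
\[
 \Prob(\Omega_N^c)\le N\tau_N^{-m}\,\E|\xi_1|^m\le N^{-c}.
\]
It therefore suffices to prove Theorem~\ref{thm:rate} after this conditioning. \emph{Until that proof is complete, $\xi_1,\ldots,\xi_N$ are i.i.d.\ with law $\mu_N$ and independent of $V_N$.} Under the original law, the set $\{|t|>\tau_N\}$ contributes $O(\tau_N^{-1})$ to the moments of orders $0$, $1$ and $2$. Hence we now have
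\begin{equation}\label{eq:moments}
 \Var\xi_1=\sigma^2+O(\tau_N^{-1}),\qquad \E|\xi_1|^3\le C.
\end{equation}

The diagonal will enter through the quantities
\[
 b_j=\frac{A_N}{w_N-\xi_j},
 \qquad
 q_N=N^{-2/3}\sum_{j=1}^N(1-b_j^2),
 \qquad
 \delta_N=|q_N|+\eps_N.
\]
Lemma~\ref{lem:saddle} gives the deterministic bound
\begin{equation}\label{eq:b}
 |b_j-1|\le C\eps_N.
\end{equation}
Equation \eqref{eq:saddle} says that $\E b_j^2=1$. Thus $\E q_N^2=N^{-1/3}\Var(b_1^2)\le CN^{-1/3}$, and
\begin{equation}\label{eq:delta}
 \E\delta_N\le N^{-c}.
\end{equation}

\section{Gaussian approximation for the edge displacement}\label{sec:shift}

As in \cite{J07,WY}, write $Z_N=\chi_N+s_N$, where
\[
 v_N=w_N+\frac{A_N}N\sum_{j=1}^Nb_j,
 \qquad
 \chi_N=\frac{\sqrt N}{\alpha_N}(\lambda_N-v_N),
 \qquad
 s_N=\frac{\sqrt N}{\alpha_N}(v_N-R_N).
\]
Since $R_N=\E v_N$, the displacement $s_N$ is exactly a centered sum of i.i.d.\ variables. The Berry--Esseen theorem \cite[Section~XVI.5]{Feller} states that, for i.i.d.\ variables $Y_j$ with standard deviation $\varsigma>0$ and a finite third moment,
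\begin{equation}\label{eq:BE}
 \dK\Big(\frac1{\sqrt N}\sum_{j=1}^N(Y_j-\E Y_j),\ \varsigma G\Big)
 \le\frac{3\,\E|Y_1-\E Y_1|^3}{\varsigma^3\sqrt N}.
\end{equation}

\begin{proposition}\label{prop:shift}
We have $\dK(s_N,\sigma G/\alpha_N)\le N^{-c}$.
\end{proposition}

\begin{proof}
Note that $\alpha_Ns_N=N^{-1/2}\sum_j(Y_j-\E Y_j)$, with
\[
 Y_j=A_Nb_j-\frac{A_N^2}{w_N}=\frac{A_N}{w_N}\,b_j\xi_j.
\]
By Lemma~\ref{lem:saddle} and \eqref{eq:b}, $|Y_j-\xi_j|\le C\eps_N|\xi_j|$. Together with \eqref{eq:moments}, this shows that $\E|Y_1|^3\le C$ and that $Y_1$ has standard deviation $\varsigma=\sigma+O(N^{-c})$. The right side of \eqref{eq:BE} is therefore $O(N^{-1/2})$. Finally, $\dK(\varsigma G,\sigma G)\le C|\varsigma-\sigma|$ by the mean value theorem, because $te^{-t^2/2}$ is bounded.
\end{proof}

\section{Conditional kernel and a global estimate}\label{sec:kernel}

In this section and the next, $\xi_1,\ldots,\xi_N$ are arbitrary fixed numbers in $[-\tau_N,\tau_N]$, and $\Prob_\xi$ denotes probability with respect to $V_N$. The eigenvalues of $M_N$ then form a determinantal process with kernel
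\begin{equation}\label{eq:kernel}
 K_N(u,v)=\frac1{(2\pi\ii)^2S_N}\oint\dd z\int\dd w\,
 \frac{e^{(w-v)^2/(2S_N)-(z-u)^2/(2S_N)}}{w-z}
 \prod_{j=1}^N\frac{w-\xi_j}{z-\xi_j}.
\end{equation}
The $z$-contour is a counterclockwise loop around all the $\xi_j$, and the $w$-contour is an upward vertical line to its right. This formula is due to Br\'ezin and Hikami \cite{BH} and Johansson \cite{J01}; see \cite[Section~5]{J07} for the present normalization and \cite[Section~1.3]{Peche} for repeated entries. By inclusion--exclusion,
\begin{equation}\label{eq:series}
 \Prob_\xi(\lambda_N\le u)=\sum_{k\ge0}\frac{(-1)^k}{k!}
 \int_{(u,\infty)^k}\det\bigl(K_N(u_i,u_j)\bigr)_{i,j=1}^k\dd u_1\cdots\dd u_k.
\end{equation}
We call the right side the Fredholm series of $K_N$ on $(u,\infty)$. Its terms with $k>N$ vanish.

\subsection{Factorization}

Put $\beta_j=N^{-1/3}b_j$ and $B=\sum_j\beta_j$. By \eqref{eq:b},
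\begin{equation}\label{eq:beta}
 \tfrac12N^{-1/3}\le\beta_j\le2N^{-1/3},
 \qquad B\ge\tfrac12N^{2/3},
 \qquad
 \Big|\sum_j\beta_j^3-1\Big|+\sum_j\beta_j^4\le C\eps_N.
\end{equation}
Define
\[
 \varphi_+(r)=\exp\Big(\frac{N^{1/3}r^2}2-Br\Big)\prod_{j=1}^N(1+\beta_jr),
 \qquad
 \varphi_-(r)=\frac1{\varphi_+(-r)}.
\]
Let $\Gamma$ be the union of the two rays $\{\rho(1+\ii):\rho\ge0\}$ and $\{\rho(1-\ii):\rho\ge0\}$, oriented upward. We shall compare the functions
\begin{equation}\label{eq:f}
 f_\pm(x)=\frac1{2\pi\ii}\int_\Gamma\varphi_\pm(r)e^{-xr}\dd r
 \qquad\text{and}\qquad
 \Ai(x)=\frac1{2\pi\ii}\int_\Gamma e^{r^3/3}e^{-xr}\dd r.
\end{equation}
The second formula is the usual contour integral for the Airy function. The first integral converges absolutely for $x>-B$, since $r^2$ is purely imaginary on $\Gamma$.

\begin{lemma}\label{lem:factor}
For $t>-B$, the probability $\Prob_\xi(\chi_N\le t)$ equals the Fredholm series on $(t,\infty)$ of
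\[
 \widetilde K_N(x,y)=\int_0^\infty f_-(x+\ell)f_+(y+\ell)\dd\ell.
\]
\end{lemma}

\begin{proof}
\emph{Rescaling.} Let $u_x=v_N+A_NN^{-2/3}x$, so that $\chi_N\le t$ means $\lambda_N\le u_t$. If $w=w_N+A_NN^{-1/3}r$, then $w-u_x=A_NN^{-2/3}(N^{1/3}r-B-x)$ and $w-\xi_j=(w_N-\xi_j)(1+\beta_jr)$. Hence
\[
 e^{(w-u_x)^2/(2S_N)}\prod_{j=1}^N(w-\xi_j)=Q(x)\,\varphi_+(r)e^{-xr},
\]
where $Q(x)>0$ is the value of the left side at $r=0$. Substituting also $z=w_N+A_NN^{-1/3}s$ in \eqref{eq:kernel}, we get
\[
 A_NN^{-2/3}K_N(u_x,u_y)
 =\frac{Q(y)}{Q(x)}\,\frac1{(2\pi\ii)^2}\oint\dd s\int_{\ii\R}\dd r\,
 \frac{\varphi_+(r)}{\varphi_+(s)}\,\frac{e^{xs-yr}}{r-s},
\]
where the loop lies in $\{\Re s<0\}$ and surrounds the points $-1/\beta_j$. The factor $Q(y)/Q(x)$ cancels from every determinant in \eqref{eq:series}. Now insert $(r-s)^{-1}=\int_0^\infty e^{-\ell(r-s)}\dd\ell$. Fubini's theorem applies, because the loop is compact and $\varphi_+$ has Gaussian decay on $\ii\R$. It remains to show that, for $x>-B$,
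\begin{equation}\label{eq:deform}
 \frac1{2\pi\ii}\oint\frac{e^{xs}}{\varphi_+(s)}\dd s=f_-(x),
 \qquad
 \frac1{2\pi\ii}\int_{\ii\R}\varphi_+(r)e^{-xr}\dd r=f_+(x).
\end{equation}

\emph{Moving the contours.} Keep $N$ and $x$ fixed. At $r=a+\ii b$ we have
\[
 |\varphi_+(r)e^{-xr}|=e^{\psi}\prod_j|1+\beta_jr|,
 \qquad
 \psi=\tfrac12N^{1/3}(a^2-b^2)-(B+x)a.
\]
In the first integral of \eqref{eq:deform}, deform the loop to the triangle with vertices $0$ and $-T\pm\ii T$. On its vertical side $\psi\ge(B+x)T$, so the contribution of that side tends to zero as $T\to\infty$. The substitution $s=-r$ turns what remains into $f_-(x)$. In the second integral, join $\ii\R$ to $\Gamma$ by the segments $b=\pm T$, $0\le a\le T$. On them, convexity in $a$ gives $\psi\le\max\{-\frac12N^{1/3}T^2,-(B+x)T\}$, while the product grows polynomially in $T$. Their contribution also tends to zero, and Cauchy's theorem completes the proof.
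\end{proof}

\subsection{Comparison on the whole contour}

The next inequality is the only asymptotic information that we need about $\varphi_\pm$.

\begin{lemma}\label{lem:global}
For every $r\in\Gamma$, with $\rho=\Re r$,
\[
 \bigl|\varphi_\pm(r)-e^{r^3/3}\bigr|
 \le C\delta_N(\rho^2+\rho^4)\exp\bigl(-c\min\{\rho^3,N^{2/3}\rho\}\bigr).
\]
\end{lemma}

\begin{proof}
Since $q_N=N^{1/3}-\sum_j\beta_j^2$ and $\frac{\beta}{1+\beta r}=\beta-\beta^2r+\frac{\beta^3r^2}{1+\beta r}$, we have the identity
\[
 \frac{\varphi_\pm'(r)}{\varphi_\pm(r)}=\pm q_Nr+\sum_j\frac{\beta_j^3r^2}{1\pm\beta_jr}.
\]
Integrating along the segment from $0$ to $r$ gives $\varphi_\pm(r)=e^{\Phi}$, where
\[
 \Phi=\pm\frac{q_Nr^2}2+\sum_j\beta_j^3\int_0^1\frac{r^3}{1\pm v\beta_jr}\,v^2\dd v.
\]
On $\Gamma$ we have $|r|=\sqrt2\rho$ and $\Re r^3=-2\rho^3$, while $r^2$ and $r^3\bar r$ are purely imaginary. So for every real $a$,
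\[
 \Re\frac{r^3}{1+ar}=-\frac{2\rho^3}{|1+ar|^2},
 \qquad
 |1+ar|^2=(1+a\rho)^2+(a\rho)^2\ge\frac12.
\]
The first relation and \eqref{eq:beta} give
\[
 \Re\Phi\le-\frac{2\rho^3}3\sum_j\frac{\beta_j^3}{(1+\sqrt2\beta_j\rho)^2}
 \le-c\min\{\rho^3,N^{2/3}\rho\},
\]
and the last bound also holds for $\Re(r^3/3)=-2\rho^3/3$. The second relation gives $|(1+ar)^{-1}-1|\le2|a|\rho$. Hence, by \eqref{eq:beta} again,
\[
 \Big|\Phi-\frac{r^3}3\Big|
 \le|q_N|\rho^2+\rho^3\Big|\sum_j\beta_j^3-1\Big|+2\rho^4\sum_j\beta_j^4
 \le C\delta_N(\rho^2+\rho^4).
\]
Now use $|e^z-e^{z'}|\le|z-z'|\max\{e^{\Re z},e^{\Re z'}\}$, which holds for all complex $z,z'$.
\end{proof}

\section{Conditional Tracy--Widom approximation}\label{sec:airy}

Let $\|\cdot\|_1$ and $\|\cdot\|_2$ be the trace and Hilbert--Schmidt norms. We use the inequalities $\|HH'\|_1\le\|H\|_2\|H'\|_2$ and
\begin{equation}\label{eq:det}
 |\det(I-K)-\det(I-K')|\le\|K-K'\|_1\,e^{1+\|K\|_1+\|K'\|_1};
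\end{equation}
see \cite[Chapter~2 and Theorem~3.4]{Simon}. Recall also that if a kernel $K$ is the composition of two square-integrable kernels, then its Fredholm series equals the operator determinant $\det(I-K)$. Indeed, in this case $\Tr K^n$ is the integral of $K(x_1,x_2)\cdots K(x_n,x_1)$ for every $n\ge1$, and the terms of the two expansions are the same polynomials in these traces \cite[Chapter~5]{Simon}.

\begin{proposition}\label{prop:TW}
For all $\xi_1,\ldots,\xi_N\in[-\tau_N,\tau_N]$,
\[
 \sup_{t\in\R}|\Prob_\xi(\chi_N\le t)-F_2(t)|\le\delta_N\,e^{C(\log N)^{4/5}}.
\]
\end{proposition}

\begin{proof}
Let $L=(\log N)^{2/5}$, so that $1\le L<B$.

\emph{The factors.} With $c$ as in Lemma~\ref{lem:global}, we have
\[
 (L+1)\rho-c\min\{\rho^3,N^{2/3}\rho\}\le CL^{3/2},\qquad\rho\ge0.
\]
For $\rho\le N^{1/3}$ this follows by maximizing a cubic, and for larger $\rho$ the left side is negative. Therefore \eqref{eq:f} and Lemma~\ref{lem:global} give, for $x\ge-L$,
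\begin{equation}\label{eq:pointwise}
 |f_\pm(x)-\Ai(x)|
 \le C\delta_Ne^{CL^{3/2}}\int_0^\infty(\rho^2+\rho^4)e^{-(1+L+x)\rho}\dd\rho
 \le\frac{\Delta}{(1+L+x)^3},
\end{equation}
where $\Delta=\delta_Ne^{C'L^{3/2}}$ for a suitable constant $C'$.

\emph{The determinants.} Fix $t\ge-L$. Let $H_f\colon L^2(0,\infty)\to L^2(t,\infty)$ be the operator with kernel $f(x+\ell)$, and let $H_f^{\mathsf T}$ be its transpose. Then $\widetilde K_N=H_{f_-}H_{f_+}^{\mathsf T}$ and $K_{\Ai}=H_{\Ai}H_{\Ai}^{\mathsf T}$ on $L^2(t,\infty)$, and
\[
 \|H_f\|_2^2=\int_t^\infty(x-t)|f(x)|^2\dd x\le\int_{-L}^\infty(x+L)|f(x)|^2\dd x.
\]
The Airy function is bounded on $\R$ and decays exponentially at $+\infty$, so $\|H_{\Ai}\|_2\le CL$. By \eqref{eq:pointwise}, $\|H_{f_\pm}-H_{\Ai}\|_2\le\Delta$. If $\Delta\le1$, it follows that
\[
 \|\widetilde K_N-K_{\Ai}\|_1\le CL\Delta,
 \qquad
 \|\widetilde K_N\|_1+\|K_{\Ai}\|_1\le CL^2.
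\]
Lemma~\ref{lem:factor} and \eqref{eq:det} then yield
\begin{equation}\label{eq:window}
 |\Prob_\xi(\chi_N\le t)-F_2(t)|\le\Delta e^{CL^2},\qquad t\ge-L.
\end{equation}
If $\Delta>1$, then \eqref{eq:window} holds trivially.

For $t<-L$, monotonicity and \eqref{eq:window} show that both distribution functions lie between $0$ and $F_2(-L)+\Delta e^{CL^2}$. Since $L^3=(\log N)^{6/5}$, \eqref{eq:TW} gives $F_2(-L)\le N^{-1}\le\delta_N$. The error is thus at most $\delta_Ne^{CL^2}$ for every $t\in\R$.
\end{proof}

\section{Proof of the phase diagram}\label{sec:phase}

We first average over the diagonal.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Take $X$ and $G$ independent of the diagonal. Since $s_N$ is a function of the diagonal,
\[
 \Prob(Z_N\le t)=\E\,\Prob_\xi(\chi_N\le t-s_N),
 \qquad
 \Prob(X+s_N\le t)=\E\,F_2(t-s_N).
\]
Proposition~\ref{prop:TW} and \eqref{eq:delta} give $\dK(Z_N,X+s_N)\le N^{o(1)}\E\delta_N\le N^{-c}$. Proposition~\ref{prop:shift} gives $\dK(X+s_N,X+\sigma G/\alpha_N)\le N^{-c}$. The theorem follows from the triangle inequality and the reduction made in Section~\ref{sec:truncation}.
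\end{proof}

What remains concerns only the sum of two independent variables.

\begin{lemma}\label{lem:sum}
Let $W$ be independent of $G$, and suppose that $\log\Prob(W>u)\sim-\kappa u^p$ as $u\to\infty$, where $\kappa,p>0$. For $y,s>0$, put
\[
 I(y,s)=\min_{0\le u\le y}\Big\{\kappa u^p+\frac{(y-u)^2}{2s^2}\Big\}.
\]
For every $\eta\in(0,1)$ there are $c_\eta,C_\eta>0$, independent of $y$ and $s$, such that
\[
 c_\eta e^{-(1+\eta)I(y,s)}\le\Prob(W+sG>y)\le C_\eta e^{-(1-\eta)I(y,s)}.
\]
\end{lemma}

\begin{proof}
The tail asymptotics of $W$ and $G$ provide a constant $c'_\eta>0$ such that
\[
 \Prob(W>u)\ge c'_\eta e^{-(1+\eta)\kappa u^p},
 \qquad
 \Prob(G>u)\ge c'_\eta e^{-(1+\eta)u^2/2},
 \qquad u\ge0.
\]
The lower bound follows from $\Prob(W+sG>y)\ge\Prob(W>u)\,\Prob(sG>y-u)$, with $u$ a minimizer in $I(y,s)$.

For the upper bound, let $D=\kappa W_+^p+G_+^2/2$, where $W_+$ and $G_+$ are the positive parts. The same tail asymptotics and independence show that $C_\eta:=\E e^{(1-\eta)D}$ is finite. If $W+sG>y$, then $u=\min\{W_+,y\}$ satisfies $u\le W_+$ and $0\le y-u\le sG_+$, so $D\ge I(y,s)$. Now apply Markov's inequality.
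\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a sign and omit it from $p,\kappa,J,\theta_N$ and $P_N$. By \eqref{eq:TW}, Lemma~\ref{lem:sum} applies to $W=\pm X$. Since $G$ is symmetric and has a density, Theorem~\ref{thm:rate} gives
\begin{equation}\label{eq:transfer}
 |P_N(x)-\pi_N|\le N^{-c},
 \qquad
 \pi_N:=\Prob\Big(W+\frac\sigma{\alpha_N}G>a_Nx\Big).
\end{equation}
Rescaling $u$ by $a_N$ shows that $I_N:=I(a_Nx,\sigma/\alpha_N)=a_N^pJ^{(\theta_N)}(x)$. For $\theta>0$ and $0<z<x$, we have
\begin{equation}\label{eq:J}
 \min\Big\{\kappa z^p,\frac{\theta(x-z)^2}{2\sigma^2}\Big\}
 \le J^{(\theta)}(x)\le
 \min\Big\{\kappa x^p,\frac{\theta x^2}{2\sigma^2}\Big\}.
\end{equation}
For the lower bound, distinguish $u\ge z$ from $u<z$ in the definition of $J$. For the upper bound, take $u=x$ or $u=0$.

By \eqref{eq:J} with $z=x/2$ and Assumption~\ref{ass:scale}, $I_N\to\infty$ and $I_N\le\kappa(a_Nx)^p=o(\log N)$. The first fact and Lemma~\ref{lem:sum} give $\log\pi_N\sim-I_N$. The second then gives $\pi_N=N^{-o(1)}$, so $P_N(x)/\pi_N\to1$ by \eqref{eq:transfer}. This proves \eqref{eq:unified}.

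Letting $\theta\to\infty$ and then $z\uparrow x$ in \eqref{eq:J} shows that $J^{(\theta)}(x)\to\kappa x^p$, which gives (i). The ratio $J^{(\theta_N)}(x)/J^{(\theta)}(x)$ lies between $1$ and $\theta_N/\theta$, which gives (ii). Finally, dividing \eqref{eq:J} by $\theta$ and letting $\theta\downarrow0$ and then $z\downarrow0$ shows that $J^{(\theta)}(x)/\theta\to x^2/(2\sigma^2)$. As $a_N^p\theta_N=\alpha_N^2a_N^2$, this gives (iii).
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The proof yields more than logarithmic asymptotics: each probability in Theorem~\ref{thm:main}, divided by the corresponding probability for $X+\sigma G/\alpha_N$, tends to one. Like the proof in \cite{WY}, it is confined to a logarithmic window, since it says nothing about probabilities below $N^{-c}$.

Wang and Yang \cite[Section~9]{WY} raise the question of weakening the exponential moment condition. Theorem~\ref{thm:main} shows that the phase diagram is unchanged under any moment of order greater than six, with the truncation level in the centering chosen accordingly. The number six cannot be replaced by a smaller one. Indeed, suppose that $\Prob(\xi_1>t)\ge t^{-k}$ for large $t$, with $2<k<6$, and fix $\nu\in(1/6,1/k)$. With probability tending to one, some diagonal entry of $M_N$ exceeds $N^\nu$, and hence so does $\lambda_N$. Since $R_N=N^{1/6+o(1)}$ for every $\gamma\in(0,1/6)$, we then have $P_N^+(x)\to1$.

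\begin{thebibliography}{99}

\bibitem{BBP} J.~Baik, G.~Ben Arous and S.~P\'ech\'e, \emph{Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices}, Ann. Probab. \textbf{33} (2005), 1643--1697.

\bibitem{BBD} J.~Baik, R.~Buckingham and J.~DiFranco, \emph{Asymptotics of Tracy--Widom distributions and the total integral of a Painlev\'e II function}, Comm. Math. Phys. \textbf{280} (2008), 463--497.

\bibitem{BH} E.~Br\'ezin and S.~Hikami, \emph{Correlations of nearby levels induced by a random potential}, Nuclear Phys. B \textbf{479} (1996), 697--706.

\bibitem{CP} M.~Capitaine and S.~P\'ech\'e, \emph{Fluctuations at the edges of the spectrum of the full rank deformed GUE}, Probab. Theory Relat. Fields \textbf{165} (2016), 117--161.

\bibitem{DIK} P.~Deift, A.~Its and I.~Krasovsky, \emph{Asymptotics of the Airy-kernel determinant}, Comm. Math. Phys. \textbf{278} (2008), 643--678.

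\bibitem{EK} N.~El Karoui, \emph{A rate of convergence result for the largest eigenvalue of complex white Wishart matrices}, Ann. Probab. \textbf{34} (2006), 2077--2117.

\bibitem{Feller} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem{J01} K.~Johansson, \emph{Universality of the local spacing distribution in certain ensembles of Hermitian Wigner matrices}, Comm. Math. Phys. \textbf{215} (2001), 683--705.

\bibitem{J07} K.~Johansson, \emph{From Gumbel to Tracy--Widom}, Probab. Theory Relat. Fields \textbf{138} (2007), 75--112.

\bibitem{JM} I.~M. Johnstone and Z.~Ma, \emph{Fast approach to the Tracy--Widom law at the edge of GOE and GUE}, Ann. Appl. Probab. \textbf{22} (2012), 1962--1988.

\bibitem{LS} J.~O. Lee and K.~Schnelli, \emph{Edge universality for deformed Wigner matrices}, Rev. Math. Phys. \textbf{27} (2015), 1550018.

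\bibitem{McKenna} B.~McKenna, \emph{Large deviations for extreme eigenvalues of deformed Wigner random matrices}, Electron. J. Probab. \textbf{26} (2021); arXiv:1910.13566.

\bibitem{Peche} S.~P\'ech\'e, \emph{The largest eigenvalue of small rank perturbations of Hermitian random matrices}, Probab. Theory Relat. Fields \textbf{134} (2006), 127--173.

\bibitem{Petrov} V.~V. Petrov, \emph{On probabilities of moderate deviations}, J. Math. Sci. (New York) \textbf{109} (2002), 2189--2191.

\bibitem{Rahman} M.~Rahman, \emph{The extreme statistics of some noncolliding Brownian processes}, arXiv:2604.03206 (2026).

\bibitem{Shcherbina} T.~Shcherbina, \emph{On universality of local edge regime for the deformed Gaussian unitary ensemble}, J. Stat. Phys. \textbf{143} (2011), 455--481.

\bibitem{Simon} B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., American Mathematical Society, 2005.

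\bibitem{TW} C.~A. Tracy and H.~Widom, \emph{Level-spacing distributions and the Airy kernel}, Comm. Math. Phys. \textbf{159} (1994), 151--174.

\bibitem{WY} S.~Wang and G.~Yang, \emph{Moderate deviations for the largest eigenvalue of a randomly deformed Gaussian unitary ensemble}, arXiv:2608.26745 (2026).

\end{thebibliography}

\end{document}
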